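# The spectrum of random elliptic Laplacians at optimal sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $n\times n$ random matrix whose pairs $(X_{ij},X_{ji})$ are independent and are each present with probability $p$. Let $D$ be the diagonal matrix of its row sums. We prove that, as soon as $np\to\infty$, the eigenvalue distribution of the normalized Laplacian $X-D$ converges to the Brown measure of the free sum of an elliptic operator and a Gaussian normal operator. The sparsity condition is optimal, and no density or conditional anti-concentration is assumed. The proof covers $X-\theta D$ for every $\theta\in\mathbb C$, so it also gives the sparse elliptic law under $np\to\infty$.

## 1. Introduction

For an $n\times n$ matrix $Y$, let $\mu_Y$ be the empirical measure of its eigenvalues and $\nu_Y$ that of its singular values $s_1(Y)\ge\dots\ge s_n(Y)$.

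### Previous results

For the Laplacian $X-D$, the best results we know are the following.

* Bryc, Dembo and Jiang [BDJ] treated real symmetric $X$.
* Bordenave, Caputo and Chafaï [BCC] treated i.i.d. entries. For entries present with probability $p$ they need $np\gg\log^6n$, and they conjecture that $np\to\infty$ suffices.
* O'Rourke, Yin and Zhong [OYZ] treated dense matrices whose pairs $(X_{ij},X_{ji})$ are copies of a fixed pair $(\xi_1,\xi_2)$. They assume a special covariance structure, the "$(\mu,\gamma)$-family". They also assume that, for some $\delta_0,\varepsilon_0>0$, almost surely
$$\sup_u\mathbb P(|\xi_1-u|\le\delta_0\mid\xi_2)\le1-\varepsilon_0,\qquad \sup_u\mathbb P(|\xi_2-u|\le\delta_0\mid\xi_1)\le1-\varepsilon_0. \tag{1}$$

For $X$ itself, the circular law for independent entries holds under $np\to\infty$, by Rudelson–Tikhomirov [RT] and Sah–Sahasrabudhe–Sawhney [SSS]. For the dense elliptic law see [Na, NO]. Carpenter and O'Rourke [CO] proved the sparse elliptic law when $np\ge n^{q_n}$ with $q_n\log\log n\to\infty$, and conjectured that $np\to\infty$ suffices. Han and Song [HS] proved an elliptic law for arbitrarily sparse deterministic doubly stochastic variance profiles, assuming bounded densities and a mixed fourth moment.

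### Results

Let $p=p_n\in(0,1]$, and let $(\xi_1,\xi_2)$ be a random vector in $\mathbb C^2$ whose law may depend on $n$. For $i<j$, let $(X_{ij},X_{ji})$ be a copy of $(\xi_1,\xi_2)$ multiplied by a Bernoulli$(p)$ variable $\delta_{ij}$. These copies, the $\delta_{ij}$ and the diagonal entries $X_{ii}$ are all independent. Put $D_{ii}=\sum_jX_{ij}$. We assume:

**(A1)** $d:=np\to\infty$, the family $|\xi_1|^2+|\xi_2|^2$ is uniformly integrable, and $\sup_{n,i}\mathbb E|X_{ii}|^2<\infty$.

**(A2)** $X_{12}$ and $X_{21}$ have the same mean $m$ and the same variance $\sigma^2$, with $\liminf\sigma^2/p>0$. The variables $x=(X_{12}-m)/\sigma$ and $y=(X_{21}-m)/\sigma$ satisfy $\mathbb Exy\to\gamma$, $\mathbb Ex^2\to\alpha_1$ and $\mathbb Ey^2\to\alpha_2$.

**(A3)** $\limsup|\mathbb Ex\bar y|<1$.

Write $\gamma=|\gamma|e^{\mathrm i\vartheta}$. With free standard semicircular elements $s,s'$, define the elliptic operator
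$$g_\gamma=e^{\mathrm i\vartheta/2}\Big(\sqrt{\tfrac{1+|\gamma|}2}\,s+\mathrm i\sqrt{\tfrac{1-|\gamma|}2}\,s'\Big).\tag{2}$$
Let $\mathcal N(\alpha)$ be the law of a centered complex Gaussian $\chi$ with $\mathbb E|\chi|^2=1$ and $\mathbb E\chi^2=\alpha$. Let $\mathsf a$ be a normal operator, $*$-free from $g_\gamma$, with spectral law $\int_0^1\mathcal N(u\alpha_1+(1-u)\alpha_2)\,du$. This law is Gaussian when $\alpha_1=\alpha_2$.

**Theorem 1.** *Assume (A1)–(A3), fix $\theta\in\mathbb C$, and put*
$$M=\frac{X-\theta D+\theta(n-1)mI}{\sigma\sqrt n}.$$
*Then $\mu_M$ converges weakly in probability to the Brown measure of $g_\gamma+\theta\mathsf a$.*

**Theorem 2.** *Under the same assumptions, let $z$ be uniform on a fixed disc $\{|z|\le R\}$ and independent of $X$. Then $\mathbb P\big(s_n(M-z)\le e^{-\log^6n}\big)\to0$.*

Theorem 1 improves the earlier results as follows.

1. **It strictly contains the main theorem of [OYZ].** Take $p=\theta=1$, in which case the diagonal of $X$ cancels. In the $(\mu,\gamma)$-family, $\mathbb Ex\bar y=(2\mu-1)\gamma$ with $|\gamma|<1$, so (A3) holds. Both (1) and the special covariance structure are removed. For example, $\xi_1$ may be standard normal and $\xi_2=(\xi_1^2-1)/\sqrt2$.
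2. **It proves the sparsity conjecture of [BCC] for Bernoulli-sparsified weights**, including directed Erdős–Rényi graphs. A model with a separate Bernoulli mask on each entry fits our setting: let $\delta_{ij}$ be the maximum of the two masks.
3. **For $\theta=0$ it proves the sparse elliptic law under $np\to\infty$**, as conjectured in [CO].
4. **The condition $np\to\infty$ is optimal.** If $np$ is bounded and $X_{ii}=0$, isolated vertices give $\mu_M$ an atom whose mass stays bounded below. The limit in Theorem 1 has no atoms, since Lemmas 4 and 5 show that its logarithmic potential is finite everywhere.

We do not treat the deterministic low-rank perturbations also allowed in [CO], or the more general triangular arrays of [BCC]. Condition (A3), also assumed in [CO] and [HS], excludes asymptotically proportional pairs.

### Method

The main tool is a switching between consecutive vertices $t$ and $t+1$. In a suitable basis it changes only one row and one column of $X-\theta D$, despite the row sums. To bound the least singular value, we apply the same switching to two nearby singular matrices and subtract their Schur complements. The difference is a quadratic polynomial of bounded rank, and its gradient is expressed through null vectors.

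Several ingredients are borrowed. Unique-neighbour expansion controls almost null vectors in [RT, SSS]. Switchings between two rows come from work on regular digraphs, such as [Co]. Quadratic anti-concentration was applied to symmetric matrices in [CTV]. Our use of Helly's theorem follows the compression argument for random convex programs [CC]. We also use Lindeberg's method [Ch] and Girko's Hermitization in the form of [TV].

## 2. Preliminaries

Fix $R>0$, and let $z$ be uniform on $\{|z|\le R\}$ and independent of $X$. We write $\mathbb P_z,\mathbb E_z$ for conditioning on $z$. Constants $c,C>0$ may depend on $R$, $\theta$ and the sequence of laws, but not on $n$, which is always large. "W.h.p." means with probability $1-o(1)$.

We have $\sigma^2\asymp p$ and $|m|\le Cp$, and hence $\mathbb E\|M\|_{HS}^2\le Cn$. Put
$$A=\sigma\sqrt n\,(M-z)=X-\theta D-\zeta I,\qquad\zeta=\sigma\sqrt n\,z-\theta(n-1)m.$$
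Then $|\zeta|\le Cd$, and for every $u$ determined by $X$,
$$\mathbb P(|\zeta-u|\le s\mid X)\le Cs^2/d.\tag{3}$$
Let $N(\eta)$ be the number of singular values of $A$ that are at most $\eta$.

Write $Z_{ij}=(X_{ij},X_{ji})$ for $i\ne j$, and $g\cdot b=g_1b_1+g_2b_2$ for $g,b\in\mathbb C^2$. For a vector $a$ and a subspace $V$, put
$$|a|_V=\sup\{|a^Tv|:v\in V,\ \|v\|\le1\}.$$
This is a Hilbert seminorm in $a$.

We use three published results. In the first two, $\varepsilon$ is uniform on a cube $\{0,1\}^I$.

**(T1)** (Kleitman [Kl].) If at least $k$ of the vectors $a_i$ in a Hilbert space have norm greater than $2r$, then $\sum\varepsilon_ia_i$ lies in a given ball of radius $r$ with probability at most $k^{-1/2}$.

**(T2)** (Meka–Nguyen–Vu [MNV, Theorem 1.6], applied to the real or imaginary part.) Let $Q$ be a complex quadratic polynomial. Suppose there are $k$ disjoint pairs $\{i,j\}$, $i\ne j$, for which the coefficient of $\varepsilon_i\varepsilon_j$ has modulus at least $\delta$. Then $\mathbb P(|Q(\varepsilon)|\le\delta)\to0$ as $k\to\infty$, uniformly in $Q$ and $\delta>0$.

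**(T3)** (Matoušek's partition theorem [Ma].) For all $k$ and $\epsilon>0$ there is $\lambda>0$ with the following property. For large $n$ and any points $P_1,\dots,P_n\in\mathbb R^k$, there is a partition of $[n]$ into classes of size at least $\lambda n$ such that, for every half-space, the classes having points both inside and outside it contain at most $\epsilon n$ indices in total.

The theorem in [Ma] gives classes of size between $s$ and $2s$, of which a hyperplane splits $O((n/s)^{1-1/k})$. To get (T3), take $s=\lceil\lambda n\rceil$, after separating repeated points by a small perturbation.

It suffices to prove both theorems along a subsequence of any given subsequence. We may therefore assume the conclusions of the next lemma.

**Lemma 3.** *After passing to a subsequence, the following hold.*

*(a) The set $\{g\in\mathbb C^2:\|g\|\ge1\}$ is covered by finitely many convex polyhedra $\Pi$, each having a set $O_\Pi\subset\mathbb C^2$ such that*
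$$|g\cdot b|\ge c\quad(g\in\Pi,\ b\in O_\Pi),\qquad\mathbb P(Z_{ij}-Z_{ij}'\in O_\Pi)\ge cp\quad(i\ne j).$$
*Here $Z'_{ij}$ is an independent copy of $Z_{ij}$.*

*(b) There is $c_0>0$ with the following property. Let $Z_l$ be independent, each distributed as $Z_{12}$ or $Z_{21}$, and suppose at least $k$ of the vectors $g_l\in\mathbb C^2$ have norm at least $1$. Then for every $u\in\mathbb C$,*
$$\mathbb P\Big(\Big|\sum_lg_l\cdot Z_l-u\Big|>c_0\Big)\ge c_0\min(1,kp).$$

*Proof.* (a) Multiply the law of $Z_{12}-Z'_{12}$ by $p^{-1}$ and delete its atom at $0$. These measures have mass at most $2$ and uniformly integrable second moments. Pass to a weak limit $\pi$. By (A2) and (A3), $\int|g\cdot b|^2d\pi(b)\ge c\|g\|^2$.

Given a unit vector $g_0$, we can therefore choose $b$ in the support of $\pi$, and $b'$ in the support of its coordinate reversal, with $g_0\cdot b\ne0$ and $g_0\cdot b'\ne0$. Let $O_\Pi$ be a small open neighbourhood of $\{b,b'\}$. Let $\Pi$ be the union of all dilates, by factors at least $1$, of a small cube centered at $g_0$; this is a convex polyhedron. The portmanteau theorem and compactness of the sphere give (a).

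(b) Let $S$ be the sum and $S'$ an independent copy. By Lévy's inequality for symmetric summands and (a),
$$2\,\mathbb P(|S-u|\ge c/2)\ge\mathbb P(|S-S'|\ge c)\ge\tfrac12\mathbb P\big(\max_l|g_l\cdot(Z_l-Z_l')|\ge c\big)\ge\tfrac12\big(1-(1-cp)^k\big).\qquad\square$$

## 3. The bulk of the singular values

Let $\nu_z$ be the spectral law of $|g_\gamma+\theta\mathsf a-z|$.

**Lemma 4.** *For every fixed $z$, $\nu_{M-z}\to\nu_z$ weakly in probability.*

*Proof.* Fix $\eta>0$ and put
$$\mathsf H(Y)=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad \mathsf R(Y)=(\mathsf H(Y-z)-\mathrm i\eta)^{-1},\qquad F(Y)=\frac1{2n}\operatorname{tr}\mathsf R(Y).$$
Since $F(M)$ is the Stieltjes transform of the symmetrization of $\nu_{M-z}$ at $\mathrm i\eta$, it suffices to identify its limit.

Up to a rank-one matrix and a matrix with $\mathbb E\|\cdot\|_{HS}^2=o(n)$, neither of which affects this limit, $M$ equals $\sum_{i<j}Y_{ij}$, where
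$$Y_{ij}=n^{-1/2}\big(xE_{ij}+yE_{ji}-\theta xE_{ii}-\theta yE_{jj}\big)$$
with an independent copy of $(x,y)$ for each pair. Replacing $Y_{ij}$ by a copy $Y'_{ij}$ changes $F$ by $O(\|Y_{ij}-Y'_{ij}\|/n)$. The Efron–Stein inequality gives $\operatorname{Var}F(\sum Y_{ij})=O(1/n)$, so only the expectation matters.

Define
$$\tilde Y_{ij}=n^{-1/2}\big(\tilde xE_{ij}+\tilde yE_{ji}-\theta\hat xE_{ii}-\theta\hat yE_{jj}\big).$$
Here $(\tilde x,\tilde y)$, $\hat x\sim\mathcal N(\alpha_1)$ and $\hat y\sim\mathcal N(\alpha_2)$ are independent. The pair $n^{-1/2}(\tilde x,\tilde y)$ is a pair of mirrored entries of the matrix obtained from (2) by replacing $s,s'$ with independent normalized GUE matrices. Thus $\mathbb E|\tilde x|^2=\mathbb E|\tilde y|^2=1$ and $\mathbb E\tilde x\tilde y=\gamma$.

Let $Y^u$ be the sum in which each $Y_{ij}$ is independently replaced by $\tilde Y_{ij}$ with probability $u$. Let $Y^{u,ij}$ be this sum without its $(i,j)$ term. Then
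$$\frac{d}{du}\mathbb EF(Y^u)=\sum_{i<j}\mathbb E\big[F(Y^{u,ij}+\tilde Y_{ij})-F(Y^{u,ij}+Y_{ij})\big].\tag{4}$$
Put $\mathsf R=\mathsf R(Y^{u,ij})$, and let $K$ be $\mathsf H(Y_{ij})$ or $\mathsf H(\tilde Y_{ij})$, which has rank at most $4$. The trace of the perturbed resolvent is
$$\operatorname{tr}\mathsf R-\operatorname{tr}(K\mathsf R^2)+\operatorname{tr}(K\mathsf RK\mathsf R^2)+O\big(\min(\|K\|^2,\|K\|^3)\big).$$
The linear term has mean zero. The remainder has mean $o(1/n)$, by (A1) and the bound $\|Y_{ij}\|\le C(\|Z_{ij}\|+p)/\sqrt d$.

Write the quadratic term in $2\times2$ blocks indexed by vertices. The blocks $\mathsf R_{ij},\mathsf R_{ji},(\mathsf R^2)_{ij},(\mathsf R^2)_{ji}$ have expected norm $O(n^{-1/2})$ on average over $(i,j)$. Indeed, this holds for $\mathsf R(Y^u)$ because its operator norm is bounded, and $\mathbb E\|\mathsf R-\mathsf R(Y^u)\|=O(n^{-1/2})$. The terms containing none of these blocks are
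$$\sum_{a,b\in\{i,j\}}\operatorname{tr}\big(K_{ab}\mathsf R_{bb}K_{ba}(\mathsf R^2)_{aa}\big).$$
Their means depend on $(x,y)$ only through $\mathbb E|x|^2,\mathbb E|y|^2,\mathbb Exy,\mathbb Ex^2,\mathbb Ey^2$. They agree with those for $\tilde Y_{ij}$ up to $o(1/n)$. Hence (4) is $o(1)$, uniformly in $u$.

Finally, up to a negligible diagonal matrix, $Y^1$ is the GUE version of (2) plus $\theta$ times an independent diagonal matrix. The latter has independent Gaussian entries, and its empirical law converges to the law of $\mathsf a$. Truncating these entries at a large level changes an arbitrarily small proportion of them. Voiculescu's asymptotic freeness theorem [Vo] and the rank inequality now give the limit $\nu_z$. $\square$

**Lemma 5.** *For $d^{-1/5}\le u\le1$ and all $z$, we have $\mathbb E_zN(u\sqrt d)\le Cn\sqrt u$.*

*Proof.* We may assume that $u$ is below a small constant. Put $\eta=u\sqrt d$, $r=\lceil n\sqrt u\rceil$ and $T=d^{1/4}$, so that $|\theta|T\le\eta$.

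For a vertex $t$, let $I_t=\{i\ne t:\|Z_{it}\|>T\}$. Form $A^{(t)}$ from $A$ by setting all $Z_{it}$ to zero, in both $X$ and $D$, and deleting row and column $t$. Restrict $A^{(t)}$ to vectors vanishing on $I_t$. Let $V_t$ be the span of the right singular vectors of this restriction with singular value at most $2\eta$. We extend these vectors by zero at $t$.

If $v$ vanishes on $I_t\cup\{t\}$, then
$$\|(Av)_{[n]\setminus\{t\}}-A^{(t)}v\|\le|\theta|T\|v\|\le\eta\|v\|.\tag{5}$$
Let $X_t$ be row $t$ of $X$. Call $t$ *bad* if $|I_t|>r/4$, or if $\dim V_t\ge r/2$ and $|X_t|_{V_t}^2\le32upr$.

Suppose $N(\eta)\ge r$. Take an $r$-dimensional space $W$ on which $\|A^Tw\|\le\eta\|w\|$. Expanding $w^TAv$ for $w\in W$ and $v\in V_t$, and using (5), gives $|e_t|_W\,|X_t|_{V_t}\le4\eta$. Since $\sum_t|e_t|^2_W=r$, at least $r/2$ indices satisfy $|e_t|_W^2\ge r/(2n)$. For these indices,
$$|X_t|_{V_t}^2\le32\eta^2n/r\le32upr.$$
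Also $\dim V_t\ge r-|I_t|-1$ by (5). So at least $r/2$ indices are bad.

Markov's inequality gives $\mathbb P(|I_t|>r/4)\le C\sqrt d/r$. Now condition on $A^{(t)}$ and $I_t$, and suppose $\dim V_t\ge r/2$. The entries $X_{ti}$, $i\notin I_t\cup\{t\}$, are independent and bounded by $T$, and by (A1) and (A2) their variances are of order $p$.

Let $V'\subset V_t$ be the subspace annihilated by their mean vector, and put $k=\dim V'\ge r/2-1$. Then $|X_t|_{V'}^2$ is the squared norm of a rank-$k$ projection of a centered vector with independent entries. Its mean is at least $cpk$ and its variance is at most $CT^2pk$. By Chebyshev's inequality,
$$\mathbb P_z(t\text{ is bad})\le\frac{C\sqrt d}{pr}\le\frac C{\sqrt{du}}.$$
Hence $\mathbb P_z(N(\eta)\ge r)\le(2n/r)\,C/\sqrt{du}\le C\sqrt u$, which proves the lemma. $\square$

## 4. Almost null vectors oscillate

Let $v_k^*$ be the $k$-th largest of the numbers $|v_i|$. For a small constant $\kappa>0$ chosen below, let $\operatorname{osc}(v)$ be the $\lceil\kappa n\rceil$-th largest of the numbers $|v_t-v_{t+1}|$. Note that
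$$\#\{i:|v_i-b|\ge\operatorname{osc}(v)/2\}\ge\kappa n/2\qquad\text{for every }b\in\mathbb C.\tag{6}$$

**Proposition 6.** *There are constants $\kappa,C_1>0$ such that the following holds with $K_r=d^5\exp(C_1\log^4(en/r))$. For $J\subset[n]$ with $|J|\le4$, let $\mathcal A_J$ be the event that*
$$v_r^*\le K_r\big(\operatorname{osc}(v)+n^{-1/2}\|(Bv)_{J^c}\|\big)$$
*for both $B\in\{A,A^T\}$, all $v\in\mathbb C^n$ and all $1\le r\le n$. Then $\mathbb P(\mathcal A_J)=1-o(1)$, uniformly in $J$.*

The event $\mathcal A_J$ does not depend on the pairs $Z_{ab}$ with $a,b\in J$.

*Proof.* Fix $B$, and put $\operatorname{res}(v)=n^{-1/2}\|(Bv)_{J^c}\|$. Let $\Gamma$ be the graph whose edges are the pairs with $\delta_{ij}=1$. Put $L_i=\sum_j(|A_{ij}|+|A_{ji}|)$, so that $\mathbb EL_i\le Cd$. Let $h$ be the least number in $\{1,2,4,\dots\}$ exceeding $1/(100p)$. Then $h=o(n)$ and $(h-1)p\le1/50$.

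**Step 1: w.h.p., for all $v$ and $r$,**
$$v_r^*\le\exp(C\log^4(en/r))\,(v_h^*+\operatorname{res}(v)).\tag{7}$$

Let $k<h$ be a power of two, and put $\ell=\log(n/k)\ge\log d$. We show that w.h.p., simultaneously for all such $k$ and all $v$,
$$v_k^*\le e^{3\ell^3}(v_{2k}^*+\operatorname{res}(v)).\tag{8}$$
Iterating (8) gives (7). We first establish two properties of the matrix.

*Few exceptional vertices.* Call a connected set $Y$ of $\Gamma$ *resonant* if $|Y|\le\ell$ and the principal submatrix $A_{YY}$ has an eigenvalue of modulus at most $e^{-\ell^2}$. Let $E_k$ consist of all vertices in resonant sets and all $i$ with $L_i>e^{5\ell}$.

By Cayley's formula, the expected number of connected sets of size $s$ is at most $n(ed)^s$. Using (3) and Markov's inequality,
$$\mathbb E|E_k|\le n\ell^3(ed)^\ell e^{-2\ell^2}+Cnd\,e^{-5\ell}\le Cke^{-3\ell}.$$
Thus $|E_k|\le ke^{-\ell}$ except with probability $Ce^{-2\ell}$. These probabilities sum to $O(d^{-2})$ over the dyadic values of $k$.

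*Expansion.* Call $S$ *admissible* if $|S|\le2k$ and $\Gamma[S]$ has at most $3k/\ell$ components disjoint from $J$. We claim that w.h.p. the following holds for every $k$, every admissible $S$ and every $T\subset S$ with $|T|=k$:

(E) At least $10k$ vertices $j\notin S$ have exactly one neighbour $i$ in $S$, with $i\in T$ and $|B_{ji}|>c_0$.

For fixed $S$ and $T$, the vertices $j\notin S$ qualify independently, each with probability at least $c_0kp(1-p)^{2k}\ge c_0kp/2$. So (E) fails with probability at most $e^{-ckd}$, independently of $\Gamma[S]$.

An admissible set has a rooted spanning forest with at most $3k/\ell$ roots outside $J$. There are at most $16\sum_{a\le3k/\ell}\binom na\le e^{Ck}$ choices of roots. Given the roots, the expected number of such forests with $b\le2k$ further vertices is at most $\binom nb(2kp)^b\le(ed)^{2k}$. There are at most $4^k$ choices of $T$. The total failure probability is therefore at most $\sum_{k\ge1}(Cd)^{2k}e^{-ckd}=o(1)$.

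*Proof of (8).* By homogeneity, suppose $v_{2k}^*+\operatorname{res}(v)\le1$. Put
$$S_0=\{i:|v_i|>1\},\qquad F=E_k\cup\{i\notin J:|(Bv)_i|>e^\ell\}.$$
Then $|S_0|<2k$ and $|F|\le2ke^{-\ell}\le k/\ell$. Let $S$ be the union of those components of $\Gamma[S_0]$ that have more than $\ell$ vertices or meet $F\cup J$. This set is admissible.

Let $Y$ be any other component. It has no edge to $S_0\setminus Y$, so $\|B_{YY}v_Y\|\le\sqrt\ell\,(e^\ell+e^{5\ell})$. It is not resonant and $\|B_{YY}\|\le e^{5\ell}$, so
$$s_{\min}(B_{YY})\ge|\det B_{YY}|\,/\,\|B_{YY}\|^{|Y|-1}\ge e^{-\ell^3-5\ell^2}.$$
Consequently $|v_i|\le e^{2\ell^3}$ for all $i\notin S$.

If $v_k^*>e^{3\ell^3}$, then the set $T$ of the $k$ largest coordinates lies in $S$. By (E) there is a qualifying $j\notin F\cup J$. Row $j$ gives $c_0v_k^*\le e^\ell+e^{5\ell}e^{2\ell^3}$, a contradiction. This proves (8).

**Step 2: w.h.p., for all $v$ and all $b\in\mathbb C$,**
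$$v_h^*\le2d^2\big((v-b\mathbf 1)_h^*+\operatorname{res}(v)\big).\tag{9}$$

By Markov's inequality and (3), w.h.p. all but $o(n)$ indices $j$ satisfy $L_j\le d^2$ and $|(B\mathbf 1)_j|\ge1$. Also, w.h.p. every set of fewer than $h$ vertices has at most $n/10$ outside neighbours. This follows from Chernoff's bound, since $(h-1)p\le1/50$ and there are $e^{o(n)}$ such sets.

Suppose the bracket in (9) is at most $1$. Then $S=\{i:|v_i-b|>1\}$ has fewer than $h$ elements, and at most $n/4+4$ indices have $|(Bv)_j|>2$. So some $j\notin S$ has no neighbour in $S$ and satisfies $L_j\le d^2$, $|(B\mathbf 1)_j|\ge1$ and $|(Bv)_j|\le2$. Row $j$ gives $|b|\le d^2+2$. Hence $v_h^*\le d^2+3$.

**Step 3: step functions.** Put $h'=\lceil h/4\rceil$ and $q_0=c_0/400$. A *jump* of $u\in\mathbb C^n$ is an index $t$ with $u_t\ne u_{t+1}$. We claim that if $\kappa$ is small, then w.h.p. the following holds. Suppose $u$ has at most $2\kappa n$ jumps, and there are sets $T_1,T_2$ of size $h'$ with
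$$\operatorname{Re}(u_i-u_{i'})\ge2\qquad(i\in T_1,\ i'\in T_2).\tag{10}$$
Then $|(Bu)_j|>c_0$ for more than $q_0n/4$ indices $j$.

Fix $T_1$, $T_2$ and the permitted jump positions, and put $T=T_1\cup T_2$. The vectors $u$ in question form a closed convex set $\mathcal K$ in a real space of dimension at most $4\kappa n+2$. Condition on everything except the pairs between $T$ and $T^c$. Then the closed convex sets
$$\mathcal K_j=\{u:|(Bu)_j|\le c_0\},\qquad j\notin T,$$
are independent.

For $i\in T$, the pair $Z_{ij}$ contributes $X_{ji}(u_i-\theta u_j)$ to $(Au)_j$, and $X_{ij}u_i-\theta X_{ji}u_j$ to $(A^Tu)_j$. By (10), any given complex number is at distance at least $1$ from all $u_i$ with $i\in T_1$, or from all $u_i$ with $i\in T_2$. Apply this to the number $\theta u_j$ if $B=A$, and to $0$ if $B=A^T$. Lemma 3(b) then gives $\mathbb P(u\notin\mathcal K_j)\ge q_0$ for each fixed $u\in\mathcal K$.

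Suppose $\mathcal K$ and all but at most $q_0n/4$ of the $\mathcal K_j$ have a common point. Let $u^\circ$ be the point of least norm in that intersection. Apply Helly's theorem to the intersections of these $\mathcal K_j$ with $\mathcal K\cap\{\|u\|<\|u^\circ\|\}$. It yields a set $I$ with $|I|\le5\kappa n$ such that $u^\circ$ is the point of least norm in $\mathcal K\cap\bigcap_{j\in I}\mathcal K_j$.

For fixed $I$, that point is independent of the remaining sets $\mathcal K_j$, of which there are at least $3n/4$. By Chernoff's bound, the probability that at most $q_0n/4$ of them exclude it is at most $e^{-q_0n/6}$. The number of choices of $T_1$, $T_2$, $I$ and the jump positions is at most $\exp(C\kappa\log(1/\kappa)\,n+o(n))$, with $C$ absolute. A small enough $\kappa$ proves the claim.

**Step 4: conclusion.** By (7), it suffices to show that $\operatorname{osc}(v)+\operatorname{res}(v)\le1$ implies $v_h^*\le d^5$.

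Cut $[n]$ at every $t$ with $|v_t-v_{t+1}|>1$ and at every multiple of $\lceil1/\kappa\rceil$. This gives a step function $u$ with at most $2\kappa n$ jumps and $\|u-v\|_\infty\le C$. Since $L_j\le d^2$ and $|(Bv)_j|\le d$ for all but $o(n)$ indices,
$$|(Bu)_j|\le Cd^2\quad\text{for all but }o(n)\text{ indices }j.\tag{11}$$

Suppose $v_h^*>d^5$. Choose $b$ whose real and imaginary parts are medians of those of the $v_i$. By (9), at least $h$ indices have $|v_i-b|\ge d^3/3$. So for some $\omega\in\{\pm1,\pm\mathrm i\}$, at least $h'$ indices have $\operatorname{Re}\omega(v_i-b)\ge d^3/6$, while at least $n/2$ have $\operatorname{Re}\omega(v_i-b)\le0$. Hence $14\,\omega d^{-3}u$ satisfies (10), and Step 3 contradicts (11). $\square$

## 5. Switching

Fix $t<n$. Put $f=f_t=e_t-e_{t+1}$ and $e_*=(e_t+e_{t+1})/2$. Let $P$ be the orthogonal projection onto $H_t=\{v:v_t=v_{t+1}\}$. For $i\notin\{t,t+1\}$ define
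$$\Delta_i^t=Z_{it}-Z_{i,t+1}=(x_i,y_i),\qquad\beta_i=x_ie_i-\theta y_ie_*,\qquad\rho_i=y_i(e_i-\theta e_*).$$
Both $\beta_i$ and $\rho_i$ lie in $H_t$.

For $\varepsilon\in\{0,1\}^{[n]\setminus\{t,t+1\}}$, obtain $X^\varepsilon$ by exchanging $Z_{it}$ and $Z_{i,t+1}$ whenever $\varepsilon_i=1$. These two pairs have the same law, because $t$ and $t+1$ are consecutive. The switchings thus form a measure-preserving group action. To bound the probability of an event, it suffices to bound the proportion of each orbit that it occupies.

The exchange at $i$ leaves $D_{ii}$ unchanged. It adds $-y_i$ to $D_{tt}$ and $y_i$ to $D_{t+1,t+1}$. Since $e_te_t^T-e_{t+1}e_{t+1}^T=fe_*^T+e_*f^T$, we obtain
$$A^\varepsilon=A-\beta(\varepsilon)f^T-f\rho(\varepsilon)^T,\qquad\beta(\varepsilon)=\sum\varepsilon_i\beta_i,\quad\rho(\varepsilon)=\sum\varepsilon_i\rho_i.\tag{12}$$
Along an orbit, each pair $(\beta_i,\rho_i)$ changes only by a common sign.

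**Lemma 7.** *Let $\mathcal L_t(\eta,\tau,k)$ be the event that both of the following hold.*

* *There is a unit vector $w$ with $\|A^Tw\|\le\eta$ and $|f^Tw|\ge\tau$.*
* *There is a subspace $V\subset H_t$ on which $\|Av\|\le\eta\|v\|$, such that $|\rho_i|_V>4\eta/\tau$ for at least $k$ indices $i$.*

*Then $\mathbb P_z(\mathcal L_t(\eta,\tau,k))\le k^{-1/2}$.*

*Proof.* If an orbit meets the event, take its base point $X$ in the event, with subspace $V$. Suppose $X^\varepsilon$ is also in the event, with vector $w$. For $v\in V$, (12) gives
$$w^TAv-w^TA^\varepsilon v=(w^Tf)\,\rho(\varepsilon)^Tv.$$
Hence $|\rho(\varepsilon)|_V\le2\eta/\tau$. Apply (T1). $\square$

**Lemma 8.** *Let $Q$ be a complex polynomial of degree at most two, in at most $n$ variables, whose Hessian has rank at most $8$. If $k=k_n\to\infty$, then uniformly in $Q$ and $\delta>0$,*
$$\mathbb P\big(|Q(\varepsilon)|\le\delta,\text{ and }|\partial_iQ(\varepsilon)|\ge n^3\delta\text{ for at least }k\text{ indices }i\big)=o(1).$$

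*Proof.* Let $(T_{ij})$ be the Hessian. Take a maximal family of disjoint pairs $i\ne j$ with $|T_{ij}|\ge\delta$. If it has at least $k/8$ pairs, use (T2).

Otherwise let $I$ be its union. At most $8$ indices outside $I$ have $|T_{ii}|\ge9\delta$, since nine of them would give a strictly diagonally dominant $9\times9$ submatrix. Add them to $I$, and condition on $(\varepsilon_i)_{i\in I}$. There are then constants $b_0,b_i$ with
$$\Big|Q(\varepsilon)-b_0-\sum_{i\notin I}b_i\varepsilon_i\Big|\le9n^2\delta,\qquad|\partial_iQ(\varepsilon)-b_i|\le9n\delta\quad(i\notin I).$$
If the event is possible under this conditioning, then at least $k/2$ of the $b_i$ exceed $20n^2\delta$ in modulus. Apply (T1) with radius $10n^2\delta$. $\square$

The next lemma supplies the large coefficients that Lemmas 7 and 8 require. The space $\mathcal G$ may depend on $X$ and $z$, and the element $g$ may also depend on $t$.

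**Lemma 9.** *There is an event $\mathcal B$ of probability $1-o(1)$, depending only on $X$, on which $X$ has at most $2nd$ nonzero off-diagonal entries and the following holds.*

*Let $\mathcal G$ be any complex vector space, of dimension at most $5$, of maps $g:[n]\to\mathbb C^2$. Then all but $Cn/\sqrt d$ indices $t$ have this property: whenever $g\in\mathcal G$ and $\|g_i\|\ge\tau>0$ for at least $\kappa n/2$ indices $i$, we have $|g_i\cdot\Delta_i^t|\ge c\tau$ for at least $cd$ indices $i\notin\{t,t+1\}$.*

*Proof.* The bound on the number of nonzero entries follows from Chernoff's inequality.

Suppose Lemma 3(a) uses $N_0$ polyhedra, each an intersection of at most $N_1$ half-spaces. Take $\lambda$ from (T3) in dimension $20$, with $\epsilon=\kappa/(4N_0N_1)$. Let $F\subset[n]$ with $|F|\ge\lambda n$. Call $t$ *deficient* for $(F,\Pi)$ if fewer than $c'd$ indices $i\in F\setminus\{t,t+1\}$ have $\Delta_i^t\in O_\Pi$, where $c'>0$ is a small constant.

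Let $T$ consist of $\lceil n/\sqrt d\rceil$ indices of the same parity. The variables $\Delta_i^t$ with $t\in T$ and $i\in F\setminus(T\cup(T+1))$ are independent, and each lies in $O_\Pi$ with probability at least $cp$. So the probability that all $t\in T$ are deficient is at most $e^{-cn\sqrt d}$. There are at most $4^nN_0$ choices of $(F,T,\Pi)$. Hence w.h.p. every $(F,\Pi)$ has fewer than $2\lceil n/\sqrt d\rceil$ deficient indices. Together with the entry count, this defines $\mathcal B$.

Given $\mathcal G$, choose spanning elements $g^1,\dots,g^5$ and apply (T3) to the points $P_i=(g_i^1,\dots,g^5_i)\in\mathbb R^{20}$. There are at most $1/\lambda$ classes. Discard every $t$ that is deficient for some class and some $\Pi$.

Let $g$ be as in the statement, scaled so that $\tau=1$. For some $\Pi$, the set $\{i:g_i\in\Pi\}$ has at least $\kappa n/(2N_0)$ elements. Since $g_i$ is a linear function of $P_i$, this set is cut out by at most $N_1$ half-spaces. The classes split by these half-spaces contain at most $\kappa n/(4N_0)$ indices. So the set contains an entire class. For each remaining $t$, at least $c'd$ indices of that class have $\Delta_i^t\in O_\Pi$, and for them $|g_i\cdot\Delta_i^t|\ge c$. $\square$

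## 6. All singular values but the last

**Proposition 10.** *There is a constant $C_2$ such that, with $\eta_r=d^{-C_2}\exp(-C_2\log^4(en/r))$,*
$$\mathbb P_z\big(\mathcal A_\emptyset\cap\mathcal B\cap\{N(\eta_r)\ge r\}\big)\le C/\sqrt d\qquad(2\le r\le n,\ |z|\le R).$$

*Proof.* Fix a realization in $\mathcal A_\emptyset\cap\mathcal B$ with $N(\eta)\ge r$, where $\eta$ is chosen below. Take $r$-dimensional spaces $V$ and $W$ on which $A$ and $A^T$, respectively, have norm at most $\eta$. Let $P_t$ be the orthogonal projection onto $V\cap H_t$.

Choose independent standard complex Gaussian vectors $v^1,v^2\in V$ and $w\in W$. With positive probability they have both of the following properties.

(i) If $u=w$, or if $u=a_1v^1+a_2v^2$ with $|a_1|^2+|a_2|^2=1$, then $cr\le\|u\|^2\le Cr$ and $\|u\|_4^4\le Cr$.

(ii) For all but $o(n)$ indices $t$, we have $|f_t^Tw|\le d\,|f_t|_W$, and $|\rho_i^TP_tv^j|\le d\,|\rho_i|_{V\cap H_t}$ for all $i$ and $j=1,2$.

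For (i), the Gram matrix of $v^1,v^2$ divided by $r$ is almost surely invertible for each $r\ge2$, and it tends to the identity as $r\to\infty$. Each of the three vectors also has $\mathbb E\|\cdot\|_4^4\le2r$. So (i) has probability at least $1/2$ for suitable absolute constants. For (ii), each inequality fails with probability at most $d^{-2}$. On $\mathcal B$, at most $4nd$ pairs $(t,i)$ have $\rho_i\ne0$. So the expected number of failing $t$ is $O(n/d)$.

Fix vectors satisfying (i) and (ii), and let $u$ be as in (i). The coordinates with $|u_i|^2\ge cr/(2n)$ carry squared norm at least $cr/2$. By Cauchy–Schwarz, $u^*_{\lceil c_1r\rceil}\ge c_1\sqrt{r/n}$ for an absolute constant $c_1\in(0,1)$. Put
$$\tau=\frac{c_1\sqrt{r/n}}{4K_{\lceil c_1r\rceil}},\qquad\eta=\frac{\tau^2}{d^3}.$$
Then $\eta\ge\eta_r$ if $C_2$ is large. The event $\mathcal A_\emptyset$ gives $\operatorname{osc}(u)\ge2\tau$ for every $u$ in (i). In particular, by (ii), $|f_t|_W\ge\tau/d$ for at least $\kappa n-o(n)$ indices $t$.

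For each $t$, choose a combination $v=a_1v^1+a_2v^2\in H_t$ as in (i). Then $\rho_i^Tv=y_i(v_i-\theta v_t)$. Apply (6) and Lemma 9 to the space of maps $i\mapsto(0,u_i)$ with $u\in\operatorname{span}(v^1,v^2,\mathbf 1)$. For all but $o(n)$ indices $t$, at least $cd$ indices $i$ satisfy $|\rho_i^Tv|\ge c\tau$. Since $v=P_tv$, (ii) gives for these $i$
$$|\rho_i|_{V\cap H_t}\ge\frac{c\tau}{2d}>\frac{4\eta}{\tau/d}.$$

Thus $\mathcal L_t(\eta,\tau/d,cd)$ holds for at least $\kappa n/2$ indices $t$. Lemma 7 and Markov's inequality finish the proof. $\square$

## 7. The least singular value: proof of Theorem 2

Put $\Lambda=\exp(\log^5n)$, so that $n$, $K_1$ and $\eta_2^{-1}$ are all $\Lambda^{o(1)}$. Let $\mathcal S$ be the event that $\mathcal A_\emptyset\cap\mathcal B$ holds and
$$\|A\|\le\Lambda,\qquad s_{n-1}(A)\ge\Lambda^{-1},\qquad s_n(A)\le\Lambda^{-30}.$$
All of these conditions except the last hold w.h.p., by Proposition 6, Lemma 9, Markov's inequality, and Proposition 10 with $r=2$. It therefore suffices to prove $\mathbb P(\mathcal S)\to0$.

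On $\mathcal S$, let $v,w$ be the unit vectors, unique up to phase, with $\|Av\|=\|A^Tw\|=s_n(A)$. The event $\mathcal A_\emptyset$ with $r=1$ gives
$$\operatorname{osc}(v),\ \operatorname{osc}(w)\ge\Lambda^{-1/2}.\tag{13}$$
Let $\mathcal S_t=\mathcal S\cap\{|f_t^Tw|\ge\Lambda^{-1},\ |f_t^Tv|\ge\Lambda^{-10}\}$.

**Step 1: we show that**
$$\sum_t\mathbb P(\mathcal S_t)\ge\kappa n\,\mathbb P(\mathcal S)-o(n).\tag{14}$$

On $\mathcal S$, at least $\kappa n$ indices $t$ have $|f_t^Tw|\ge\Lambda^{-1}$. Apply (6), (13) and Lemma 9 to the maps $i\mapsto(0,u_i)$ with $u\in\operatorname{span}(v,\mathbf 1)$. For all but $o(n)$ of these $t$, at least $cd$ indices $i$ have $|\rho_i^Tv|\ge c\Lambda^{-1/2}$.

Suppose such a $t$ has $|f_t^Tv|<\Lambda^{-10}$. Then $\|APv\|\le\Lambda^{-8}\|Pv\|$ and $\rho_i^TPv=\rho_i^Tv$, so $\mathcal L_t(\Lambda^{-8},\Lambda^{-1},cd)$ holds. Lemma 7 now gives (14).

**Step 2: the Schur complement.** Whenever the compression $PA|_{H_t}$ is invertible, let $G=(PA|_{H_t})^{-1}P$ and define
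$$q=f^TAf-f^TAGAf,\qquad\hat v=f-GAf,\qquad\hat w=f-G^TA^Tf.$$
Then $A\hat v=A^T\hat w=(q/2)f$. By (12), the compression, and hence $G$, is constant on each orbit, and
$$q(\varepsilon)=f^TAf-\big(A^Tf-2\rho(\varepsilon)\big)^TG\,\big(Af-2\beta(\varepsilon)\big).\tag{15}$$
Differentiating this polynomial gives
$$\partial_iq(\varepsilon)=-2\big(\rho_i^T\hat v(\varepsilon)+\beta_i^T\hat w(\varepsilon)\big).\tag{16}$$

We claim that on $\mathcal S_t$ the compression is invertible, and there are scalars $\lambda,\lambda'$ with
$$|q|\le4\Lambda^{-15},\qquad\|\hat v-\lambda v\|,\ \|\hat w-\lambda'w\|\le3\Lambda^{-14},\qquad1\le|\lambda|\le2\Lambda^{14}.\tag{17}$$

Let $u\in H_t$ be a unit vector, and write $Au=PAu+bf$. Multiplying by $w^T$ gives $|b|\le\Lambda(\|PAu\|+\Lambda^{-30})$. On the other hand,
$$\|Au\|\ge\Lambda^{-1}\operatorname{dist}(u,\mathbb Cv)\ge\Lambda^{-1}|f^Tv|/\sqrt2\ge\Lambda^{-11}/\sqrt2.$$
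Hence $\|PAu\|\ge\Lambda^{-13}$, that is, $\|G\|\le\Lambda^{13}$.

It follows that $\|\hat v\|$ and $\|\hat w\|$ lie in $[\sqrt2,\,2\Lambda^{14}]$. The identity $(q/2)\,w^Tf=w^TA\hat v$ gives the bound on $q$. The remaining bounds in (17) follow from $\|A\hat v\|=\|A^T\hat w\|=|q|/\sqrt2$ and $s_{n-1}(A)\ge\Lambda^{-1}$.

**Step 3: resampling one pair.** Let $X'$ be an independent copy of $X$. For an ordered pair $e=(a,b)$ with $a\ne b$, let $X^e$ be $X$ with $Z_{ab}$ replaced by $Z'_{ab}$. Let $\mathcal E_t(e)$ be the event that
$$(z,X^e)\in\mathcal S_t,\qquad|X_{ab}-X'_{ab}|>c_0,\qquad|v_b-\theta v_a|\ge\Lambda^{-1},$$
where $v$ is the singular vector associated with $X^e$. Put $Y_t=\sum_e\mathbf 1_{\mathcal E_t(e)}$.

Exchanging $Z_{ab}$ and $Z'_{ab}$ preserves the joint law. So $\mathbb P(\mathcal E_t(e))$ is unchanged if $X^e$ is replaced by $X$ in its definition. Given $(z,X)\in\mathcal S_t$, by (6) and (13) the third condition holds for at least $n(\kappa n/2-1)$ pairs $e$. By Lemma 3(b), the second condition has conditional probability at least $c_0p$. Hence
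$$\mathbb EY_t\ge cn^2p\,\mathbb P(\mathcal S_t).\tag{18}$$

**Step 4: resampling two pairs.** Let $e^1,e^2$ be vertex-disjoint, and let $J$ be their four endpoints. We claim that, uniformly in $e^1,e^2$,
$$\sum_{t:\ t,t+1\notin J}\mathbb P\big(\mathcal E_t(e^1)\cap\mathcal E_t(e^2)\big)=o(np^2).\tag{19}$$

These events require that $X$ and $X'$ differ at both pairs, which has probability at most $4p^2$. Condition on the values of $X$ and $X'$ at these two pairs. It suffices to show that the conditional sum is $o(n)$. Under this conditioning, $\mathcal A_J$ still has probability $1-o(1)$, and the switchings at $t$ still preserve the law.

Superscripts $1,2$ will refer to $X^{e^1},X^{e^2}$. The matrices $A^1$, $A^2$ and $A$ have the same rows outside $J$, and they give the same vectors $\beta_i,\rho_i$.

Suppose that $\mathcal A_J$ holds and that both resampled matrices lie in $\mathcal S$. Apply Lemma 9 to $X^{e^1}$ and the space
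$$\mathcal G=\{i\mapsto(\psi_i,\varphi_i):\ \psi\in\operatorname{span}(w^1,w^2),\ \varphi\in\operatorname{span}(v^1,v^2,\mathbf 1)\}.$$
This space does not depend on $t$, so only $o(n)$ indices $t$ are exceptional. Consider any other $t$, with $t,t+1\notin J$, for which $\mathcal E_t(e^1)\cap\mathcal E_t(e^2)$ holds. With the scalars from (17), put
$$\varphi=\lambda_1v^1-\lambda_2v^2,\qquad\psi=\lambda_1'w^1-\lambda_2'w^2.$$
We have
$$A^1\varphi=(\lambda_1A^1v^1-\lambda_2A^2v^2)+\lambda_2(A^2-A^1)v^2.$$
The bracket has norm at most $4\Lambda^{-16}$. The last term is supported on $J$. If $e^2=(a,b)$, its $a$-th coordinate is $\lambda_2(X'_{ab}-X_{ab})(v^2_b-\theta v^2_a)$, which has modulus at least $c_0\Lambda^{-1}$. Therefore
$$\|\varphi\|\ge c_0\Lambda^{-2}/2,\qquad\|(A\varphi)_{J^c}\|\le4\Lambda^{-16}.$$
The event $\mathcal A_J$ now gives $\operatorname{osc}(\varphi)\ge\Lambda^{-3}$.

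Next,
$$\rho_i^T\varphi+\beta_i^T\psi=\big(\psi_i,\ \varphi_i-\theta e_*^T(\varphi+\psi)\big)\cdot\Delta_i^t.$$
By (6) and Lemma 9, this has modulus at least $c\Lambda^{-3}$ for at least $cd$ indices $i$. Using (17) and $\|\rho_i\|,\|\beta_i\|\le C\Lambda$, we conclude that both compressions are invertible and
$$|q^1-q^2|\le\Lambda^{-14},\qquad\big|\rho_i^T(\hat v^1-\hat v^2)+\beta_i^T(\hat w^1-\hat w^2)\big|\ge\Lambda^{-4}\ \text{ for at least }cd\text{ indices }i.\tag{20}$$

It remains to show that (20) has conditional probability $o(1)$ for each $t$. Consider an orbit on which both compressions are invertible, and put $Q(\varepsilon)=q^1(\varepsilon)-q^2(\varepsilon)$. By (15), the quadratic part of $Q$ is $-4\rho(\varepsilon)^T(G^1-G^2)\beta(\varepsilon)$. The matrix $G^1-G^2=G^1(A^2-A^1)G^2$ has rank at most $4$, so the Hessian of $Q$ has rank at most $8$. By (16) and Lemma 8 with $\delta=\Lambda^{-14}$, the event (20) occupies a proportion $o(1)$ of the orbit. This proves (19).

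**Step 5: conclusion.** For each $t$, the pairs $(e^1,e^2)$ not covered by (19) contribute $O(n^2p+n^3p^2)$ to $\mathbb EY_t^2$. Hence $\sum_t\mathbb EY_t^2=o(n^5p^2)$. By Cauchy–Schwarz, $\sum_t\mathbb EY_t=o(n^3p)$. Now (18) gives $\sum_t\mathbb P(\mathcal S_t)=o(n)$, and (14) gives $\mathbb P(\mathcal S)\to0$. $\square$

## 8. Proof of Theorem 1

Put
$$U_n(z)=\frac1n\log|\det(M-z)|,\qquad U(z)=\int\log s\,d\nu_z(s).$$
By [HaS], the Brown measure of $g_\gamma+\theta\mathsf a$ is the probability measure $\mu=\Delta U/2\pi$, and $U(z)=\int\log|z-u|\,d\mu(u)$. We first show that $U_n(z)-U(z)\to0$ in probability, jointly in $(z,X)$.

Let $\Phi_n(s)=\nu_{M-z}([0,e^{-s}])=N(\sigma\sqrt n\,e^{-s})/n$. Lemma 5 and monotonicity give
$$\mathbb E_z\Phi_n(s)\le C(e^{-s/2}+d^{-1/10})\qquad(s\ge0).\tag{21}$$

Call $z$ *good* if $\mathbb P_z(\mathcal A_\emptyset)\ge3/4$. By Proposition 6, $z$ is good w.h.p.

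Suppose that $z$ is good, $d\le\sqrt n$ and $\log^2d\le s\le\log^6n$. Put $r=\lceil n/s^2\rceil$. Then $r\ge2$ and $\eta_r\ge\sigma\sqrt n\,e^{-s}$, and Proposition 10 gives $\mathbb P_z(N(\eta_r)<r)\ge1/2$.

Resampling one pair changes $A$ with probability at most $2p$, and then by a matrix of rank at most $2$. Resampling a diagonal entry changes $A$ by rank at most $1$. By interlacing and the Efron–Stein inequality, $\operatorname{Var}_zN(\eta_r)\le Cnd\le Cn^{3/2}$. Hence $\mathbb E_zN(\eta_r)\le r+Cn^{3/4}$, and so
$$\mathbb E_z\Phi_n(s)\le s^{-2}+Cn^{-1/4}.\tag{22}$$

Fix $K>0$. If $d>\sqrt n$, use (21) on all of $[K,\log^6n]$. Otherwise use (21) up to $\log^2d$ and (22) beyond. In both cases, uniformly over good $z$,
$$\mathbb E_z\int_K^{\log^6n}\Phi_n(s)\,ds\le Ce^{-K/2}+o(1).\tag{23}$$
By Theorem 2, w.h.p. $\Phi_n(s)=0$ for all $s\ge\log^6n$. Moreover,
$$U_n(z)=\int\log\max(s,e^{-K})\,d\nu_{M-z}(s)-\int_K^\infty\Phi_n(s)\,ds.$$
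By Lemma 4 and $\mathbb E\|M\|_{HS}^2\le Cn$, the first integral converges in probability to the corresponding integral against $\nu_z$. As $K\to\infty$, that integral decreases to $U(z)$, which is finite for almost every $z$. Together with (23), this proves $U_n(z)-U(z)\to0$ in probability.

Let $\lambda_i$ be the eigenvalues of $M$. By convexity and $\sum|\lambda_i|^2\le\|M\|_{HS}^2$,
$$\mathbb E\,U_n(z)^2\le\frac1n\sum_i\mathbb E\log^2|\lambda_i-z|\le C\big(1+n^{-1}\mathbb E\|M\|_{HS}^2\big)\le C.$$
So the convergence holds in $L^1$, that is, $\mathbb E\int_{|z|\le R}|U_n-U|\,d^2z\to0$. Since $R$ is arbitrary, every $\phi\in C_c^\infty(\mathbb C)$ satisfies
$$\int\phi\,d\mu_M=\frac1{2\pi}\int\Delta\phi\;U_n\,d^2z\ \longrightarrow\ \frac1{2\pi}\int\Delta\phi\;U\,d^2z=\int\phi\,d\mu$$
in probability. As $\mu$ is a probability measure, $\mu_M\to\mu$ weakly in probability. $\square$

## References

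[BCC] C. Bordenave, P. Caputo, D. Chafaï, Spectrum of Markov generators on sparse random graphs, *Comm. Pure Appl. Math.* 67 (2014).

[BDJ] W. Bryc, A. Dembo, T. Jiang, Spectral measure of large random Hankel, Markov and Toeplitz matrices, *Ann. Probab.* 34 (2006).

[CC] G. Calafiore, M. Campi, Uncertain convex programs: randomized solutions and confidence levels, *Math. Program.* 102 (2005).

[Ch] S. Chatterjee, A generalization of the Lindeberg principle, *Ann. Probab.* 34 (2006).

[CO] J. Carpenter, S. O'Rourke, The limiting spectral distribution for sparse elliptic random matrices, arXiv:2508.04891.

[Co] N. Cook, On the singularity of adjacency matrices for random regular digraphs, *Probab. Theory Related Fields* 167 (2017).

[CTV] K. Costello, T. Tao, V. Vu, Random symmetric matrices are almost surely nonsingular, *Duke Math. J.* 135 (2006).

[HaS] U. Haagerup, H. Schultz, Brown measures of unbounded operators affiliated with a finite von Neumann algebra, *Math. Scand.* 100 (2007).

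[HS] Y. Han, Z. Song, A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices, arXiv:2611.25547.

[Kl] D. Kleitman, On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors, *Adv. Math.* 5 (1970).

[Ma] J. Matoušek, Efficient partition trees, *Discrete Comput. Geom.* 8 (1992).

[MNV] R. Meka, O. Nguyen, V. Vu, Anti-concentration for polynomials of independent random variables, *Theory Comput.* 12 (2016); arXiv:1507.00829.

[Na] A. Naumov, Elliptic law for real random matrices, arXiv:1201.1639.

[NO] H. Nguyen, S. O'Rourke, The elliptic law, *Int. Math. Res. Not.* (2015).

[OYZ] S. O'Rourke, Z. Yin, P. Zhong, Spectrum of Laplacian matrices associated with large random elliptic matrices, arXiv:2308.16171.

[RT] M. Rudelson, K. Tikhomirov, The sparse circular law under minimal assumptions, *Geom. Funct. Anal.* 29 (2019).

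[SSS] A. Sah, J. Sahasrabudhe, M. Sawhney, The sparse circular law, revisited, arXiv:2310.17600.

[TV] T. Tao, V. Vu, Random matrices: universality of ESDs and the circular law (with an appendix by M. Krishnapur), *Ann. Probab.* 38 (2010).

[Vo] D. Voiculescu, Limit laws for random matrices and free products, *Invent. Math.* 104 (1991).
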